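\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Domains admitting $L_p$-estimates for systems]{A characterization of the uniform domains on which elliptic and parabolic systems admit $L_p$-estimates}
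\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded uniform domains on which the Dirichlet problem for divergence type systems is solvable in Sobolev spaces for all exponents. They are exactly the domains whose Reifenberg flatness vanishes on average over scales. This condition is necessary already for second order elliptic systems with constant coefficients. It is sufficient for weighted $L_{p,q}$-estimates for parabolic systems of any order whose coefficients are measurable in time and have small mean oscillations in space. In particular, a convex domain has the solvability property if and only if it is of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem for the parabolic system
\begin{equation}\label{sys}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha\quad\text{in }\bR\times\Omega
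\end{equation}
and for its elliptic counterpart. Here $\Omega\subset\bR^d$, $d\ge2$, is bounded and open, $u$ takes values in $\bC^n$, and
\[
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u)
\]
satisfies the Legendre--Hadamard condition. We ask on which domains the $L_p$-theory of such systems holds for all $p$.

Some restriction is needed: on Lipschitz domains the estimates can fail for large $p$ even for the Laplacian \cite{JK95}. Byun and Wang \cite{BW04,BW08} showed that Reifenberg flatness is enough for second order equations and systems. Higher order systems were treated in \cite{MMS,DK11a} on Lipschitz domains under smallness conditions, and in \cite{DK11b,DK18} on Reifenberg flat domains. Our starting point is the paper of Choi and Kim \cite{CK}, who obtained weighted $L_{p,q}$-estimates for \eqref{sys} on Reifenberg flat domains with coefficients that are only measurable in $t$. See also \cite{Zh} for domains that are flat above a fixed scale, and \cite{Ge} for restricted ranges of $p$ on general Lipschitz domains.

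All of these results give sufficient conditions. Reifenberg flatness is often regarded as sharp (see, for instance, \cite[Appendix B]{HO}), but to our knowledge no converse has been proved. Indeed, a converse is false for the most familiar operators. Real scalar second order equations satisfy the estimates for all $p$ on convex domains \cite{JLW}, and so does the biharmonic equation \cite{Ge}.

In this paper we prove a converse for systems and obtain a necessary and sufficient condition. Let $\theta(x,r)$ be the Reifenberg flatness of $\Omega$ in the ball $B_r(x)$, and set
\begin{equation}\label{Theta}
\Theta(\Omega)=\limsup_{\ell\to\infty}\ \sup_{x\in\partial\Omega,\ 0<R\le1}\ \frac1\ell\int_{e^{-\ell}R}^R\theta(x,r)\,\frac{dr}r .
\end{equation}
Theorem \ref{thm1} says that, for a bounded uniform domain, the following are equivalent:
\begin{itemize}
\item $\Theta(\Omega)=0$;
\item all constant coefficient second order elliptic systems are solvable in $\mathring W^1_p(\Omega)$ for all $p>2$;
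\item the weighted $L_{p,q}$-theory holds for \eqref{sys}, for all orders and all exponents.
\end{itemize}
Uniform domains include Lipschitz domains and, more generally, NTA domains. The condition $\Theta(\Omega)=0$ allows the boundary to be far from flat on a set of scales of density zero; see Example \ref{ex}. So Reifenberg flatness at all small scales is not necessary, while flatness at almost all scales is.

The closest converse results known to us are of two kinds. Kenig and Toro \cite{KT} deduce vanishing Reifenberg flatness from asymptotically optimal doubling of harmonic measure, in domains that are already flat. For plane corners, singular exponents can be computed explicitly, and the formulas in \cite{CCDL} show that convex corners are singular for Lam\'e systems with non-physical parameters. We assume neither initial flatness nor any conical structure.

The proof of necessity compares the vanishing order of harmonic functions at the boundary with the order $1$. Solvability for the Laplacian shows that the order is at least $1$. To show that it is at most $1$, we use Lam\'e systems with a complex parameter. In the incompressible limit, the constant pressure is a solution of order exactly $1$ in every domain. This limit is an interior point of the parameter domain, and the maximum principle carries the information to the Laplacian. The same holds in all linear images of $\Omega$. We then compress the blow-up limits of $\Omega$ in one direction and show, by a second order expansion of a Gaussian eigenvalue, that almost all of them are half spaces.

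Several of the tools come from elsewhere. The use of subharmonicity to bound a growth exponent goes back to Herman \cite{He}. Invariant measures on blow-up limits are borrowed from fractal geometry \cite{Ho}, and Gaussian energies from the monotonicity formulas in \cite{Ca,Po}. The proof of sufficiency combines a mean porosity estimate in the spirit of \cite{KR} with the level set method of \cite{CP,Sh,AM}, and follows \cite{Kr,DK18,CK} in handling variable coefficients and weights.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} states the results. Section \ref{sec4} collects geometric and Gaussian lemmas. The estimates needed for sufficiency are in Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7}, which is independent of those two, contains the argument for necessity. The theorems are proved in Section \ref{sec8}. A density lemma and an example are left to the appendix.

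\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
For $X=(t,x)\in\bR^{d+1}$, a cylinder is a set
\[
Q=Q_r(X)=(t-r^{2m},t+r^{2m})\times B_r(x),
\]
and $cQ=Q_{cr}(X)$. The average of $f$ over $Q$ is $(f)_Q$, and $I_E$ is the indicator of $E$. The uncentered maximal operator $\cM$ and the Muckenhoupt classes $A_p(\bR^{d+1})$ are defined with these cylinders. Functions on $\Omega$ or $\bR\times\Omega$ are extended by zero. We often write $x=(y,z)\in\bR^{d-1}\times\bR$, and $e_d=(0,1)$. The constant $N$ may change from line to line.

\subsection{Flatness and uniform domains}
For an open set $\Omega$, let
\[
\rho(x)=\rho_\Omega(x)=\dist(x,\bR^d\setminus\Omega),\qquad \Omega^e=\bR^d\setminus\overline\Omega .
\]
For $x\in\partial\Omega$ and $r>0$, let $\theta(x,r)=\theta_\Omega(x,r)$ be the infimum of all $a\in(0,1]$ for which there is a unit vector $\nu$ with
\[
\{\xi\in B_r:\xi\cdot\nu>ar\}\subset(\Omega-x)\cap B_r\subset\{\xi:\xi\cdot\nu>-ar\}.
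\]
Clearly,
\begin{equation}\label{mono}
r\theta(x,r)\le R\theta(x,R)\quad\text{for }r\le R.
\end{equation}
If $\Omega$ is Reifenberg flat with constant $\gamma$, then $\Theta(\Omega)\le\gamma$.

A domain $\Omega$ is \emph{uniform} if there is $C$ such that any $x_1,x_2\in\Omega$ are joined by a curve in $\Omega$ of length at most $C|x_1-x_2|$, each point $x$ of which splits the curve into two arcs, the shorter having length at most $C\rho(x)$. A bounded uniform domain has the interior corkscrew property
\begin{equation}\label{cork}
\sup_{B_r(x)}\rho\ge c\,r\quad\text{for }x\in\overline\Omega,\ 0<r\le\diam\Omega .
\end{equation}
It is also a John domain. Hence, by \cite{ADM}, every $q\in L_2(\Omega)$ with mean zero can be written as
\begin{equation}\label{div}
q=\Div\phi,\qquad\phi\in\mathring W^1_2(\Omega),\qquad\|D\phi\|_{L_2}\le N\|q\|_{L_2}.
\end{equation}

\subsection{Function spaces}
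As usual, $\mathring W^1_p(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^1_p(\Omega)$. For $p,q\in(1,\infty)$ and $w=w_1(x)w_2(t)$ with $w_1\in A_p(\bR^d)$ and $w_2\in A_q(\bR)$, set
\[
\|f\|_{L_{p,q,w}}=\bigg(\int_\bR\Big(\int_\Omega|f|^pw_1\,dx\Big)^{q/p}w_2\,dt\bigg)^{1/q}.
\]
The space $\bH^{-m}_{p,q,w}$ consists of the distributions $\sum_{|\alpha|\le m}D^\alpha f_\alpha$ on $\bR\times\Omega$ with $f_\alpha\in L_{p,q,w}$, and carries the quotient norm. The space $\cH^m_{p,q,w}$ is defined by the norm
\[
\|u_t\|_{\bH^{-m}_{p,q,w}}+\sum_{|\alpha|\le m}\|D^\alpha u\|_{L_{p,q,w}},
\]
and $\mathring\cH^m_{p,q,w}$ is the closure of $C_0^\infty(\bR\times\Omega)$ in it. We omit $q$ if $q=p$, and $w$ if $w\equiv1$. The notation $L_{p,w}$ is also used for general weights on $\bR^{d+1}$. Following \cite{CK}, we write
\[
U=\big(\lambda^{\frac12-\frac{|\alpha|}{2m}}D^\alpha u\big)_{|\alpha|\le m},\qquad F=\big(\lambda^{\frac{|\alpha|}{2m}-\frac12}f_\alpha\big)_{|\alpha|\le m}.
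\]

\section{Main results}\label{sec3}

The coefficients are measurable complex $n\times n$ matrices on $\bR^{d+1}$. The lower order ones are bounded by $K$. The leading ones satisfy, for all $\xi\in\bR^d$ and $\eta\in\bC^n$,
\begin{equation}\label{LH}
|A^{\alpha\beta}_{ij}|\le\delta^{-1},\qquad\Re\sum_{|\alpha|=|\beta|=m}\sum_{i,j}A^{\alpha\beta}_{ij}\xi^\alpha\xi^\beta\overline{\eta_i}\eta_j\ge\delta|\xi|^{2m}|\eta|^2 .
\end{equation}

\begin{assumption}[$\gamma_0$]\label{ass}
There is $R_0\in(0,1]$ such that every cylinder $Q=Q_R(t_0,x_0)$ with $R\le R_0$ that meets $\bR\times\Omega$ satisfies
\[
\sum_{|\alpha|=|\beta|=m}\big(|A^{\alpha\beta}-A^{\alpha\beta}_Q|\big)_Q\le\gamma_0,
\]
where $A^{\alpha\beta}_Q(t)$ is the average of $A^{\alpha\beta}(t,\cdot)$ over $B_R(x_0)$.
\end{assumption}

If this holds for every $\gamma_0>0$, we say that $\cL$ has $\mathrm{VMO}_x$ coefficients. Our main result is the following.

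\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded uniform domain in $\bR^d$, $d\ge2$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Theta(\Omega)=0$.
\item For all $m$, $n$, every $\cL$ with $\mathrm{VMO}_x$ coefficients, all $p,q\in(1,\infty)$, and all $w=w_1w_2$ as above, there is $\lambda_0>0$ such that \eqref{sys} has a unique solution in $\mathring\cH^m_{p,q,w}$ whenever $\lambda\ge\lambda_0$ and $f_\alpha\in L_{p,q,w}$.
\item For every $\cL=\sum D_i(A^{ij}D_j)$ with constant coefficients satisfying \eqref{LH} for some $\delta>0$, every $p\in(2,\infty)$, and every $f\in L_p(\Omega)$, the system $\cL u=\Div f$ has a solution in $\mathring W^1_p(\Omega)$.
\item For every invertible real $d\times d$ matrix $T$, every $\kappa\in\bC\setminus(-\infty,-1]$, every $p\in(2,\infty)$, and every $f\in L_p(T\Omega)$, the Lam\'e system
\begin{equation}\label{lame}
\Delta u+\kappa\nabla\Div u=\Div f
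\end{equation}
has a solution in $\mathring W^1_p(T\Omega)$.
\end{enumerate}
\end{theorem}

No uniformity with respect to the operator or the exponent is assumed in (iii) and (iv). Some hypothesis on $\Omega$ is needed: the open set $B_2\setminus\partial B_1$ has two smooth components and satisfies (ii)--(iv), but $\Theta=1$.

\begin{corollary}\label{cor}
A bounded convex domain satisfies any one of {\rm(ii)--(iv)} if and only if it is of class $C^1$.
\end{corollary}

Sufficiency holds for arbitrary bounded open sets, and for fixed exponents it only requires $\Theta(\Omega)$ to be small. The converse uses arbitrarily large $p$; we do not characterize solvability at a single exponent.

\begin{theorem}\label{thm2}
Let $p,q\in(1,\infty)$ and $w=w_1(x)w_2(t)$ with $[w_1]_{A_p},[w_2]_{A_q}\le K_0$. There is
\[
\gamma=\gamma(d,m,n,\delta,p,q,K_0)>0
\]
such that, for every bounded open set $\Omega$ with $\Theta(\Omega)<\gamma$, there are positive constants $\gamma_0$, $N$, $\lambda_0$ with the following property. Under Assumption \ref{ass} $(\gamma_0)$, for $\lambda\ge\lambda_0$ and $f_\alpha\in L_{p,q,w}$, the system \eqref{sys} has a unique solution $u\in\mathring\cH^m_{p,q,w}$, and
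\begin{equation}\label{est}
\sum_{|\alpha|\le m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{L_{p,q,w}}\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_{p,q,w}}.
\end{equation}
The constants $\gamma_0$ and $N$ depend only on $d,m,n,\delta,p,q,K_0,\Omega$, and $\lambda_0$ depends in addition on $K$ and $R_0$.
\end{theorem}

\section{Some auxiliary results}\label{sec4}

In the first two lemmas $\Omega$ is any bounded open set, and $N$ may depend on $\Omega$.

\begin{lemma}\label{count}
Let $\Theta(\Omega)<\gamma$, $\tau\in(0,1/3]$, and $a>0$. For $x\in\partial\Omega$, $R\in(0,1]$, and $k\ge1$,
\[
\#\{0\le j<k:\theta(x,\tau^jR)\ge a\}\le e\gamma a^{-1}k\log(1/\tau)+N(\Omega,\gamma,a).
\]
\end{lemma}

\begin{proof}
By \eqref{Theta}, $\int_r^R\theta(x,s)\,ds/s\le\gamma\log(R/r)+N$ for $0<r\le R$. By \eqref{mono}, $\theta(x,r)\le e\int_r^{er}\theta(x,s)\,ds/s$. Sum the latter over $r=\tau^jR$, $1\le j<k$.
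\end{proof}

\begin{lemma}\label{poro}
There are $\gamma_*,\beta_*\in(0,1)$, depending only on $d$, such that if $\Theta(\Omega)<\gamma_*$ and $0<r\le R\le1$, then
\begin{align}
\label{poro1}
|\{\xi\in B_R(x):\dist(\xi,\partial\Omega)<r\}|&\le N(r/R)^{\beta_*}R^d\quad\text{for }x\in\bR^d,\\
\label{poro2}
|B_r(x)\setminus\Omega|&\ge N^{-1}r^d\quad\text{for }x\in\partial\Omega.
\end{align}
\end{lemma}

\begin{proof}
Let $b\ge3$ be an integer. Take a closed cube $C_0$ of side at most $1/(2\sqrt d)$, and subdivide it repeatedly into $b^d$ equal cubes. Call a cube $C$ of side $l$ flat if $\theta(x,2\sqrt d\,l)<1/b$ for some $x\in C\cap\partial\Omega$. At most $N(d)b^{d-1}$ children of a flat cube meet $\partial\Omega$. Fix $b=b(d)$ so that this number is at most $b^d/2$, and define $\gamma_*$ by $e\gamma_*b\log b=1/2$.

Let $n(C)$ be the number of flat proper ancestors of $C$. The sum of $2^{n(C)}|C|$ over the cubes of generation $k$ that meet $\partial\Omega$ is nonincreasing in $k$. Lemma \ref{count}, applied at a point of $C\cap\partial\Omega$, gives $n(C)\ge k/2-N$. So these cubes have total volume at most $N2^{-k/2}|C_0|$. This proves \eqref{poro1} with $\beta_*=\log2/(2\log b)$. Lemma \ref{count} also gives $j\le N$ with $\theta(x,b^{-j}r)<1/b$, which implies \eqref{poro2}.
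\end{proof}

Let $dG=g\,dx$ and $G'$ be the standard Gaussian measures on $\bR^d$ and $\bR^{d-1}$, and let $g_1$ be the one-dimensional Gaussian density. We write $\|\cdot\|_G$ for the norm of $L_2(G)$, and $H^1(G)$ for the corresponding Sobolev space. Integration by parts gives
\begin{equation}\label{hardy}
\|x_iu\|_G^2\le2\|u\|_G^2+4\|D_iu\|_G^2,
\end{equation}
so $H^1(G)$ embeds compactly in $L_2(G)$. For a real function $u$ of class $H^1(G)$ on a half space $\{\pm z>0\}$, set
\[
\cQ_\pm(u)=\int_{\pm z>0}(|Du|^2-u^2)\,dG .
\]

\begin{lemma}\label{gauss}
\begin{enumerate}[$(a)$]
\item If $u$ has zero trace on $\{z=0\}$, then $\cQ_\pm(u)\ge0$, with equality only if $u$ is a multiple of $z$ on $\{\pm z>0\}$.
\item If $\int_{z>0}zu\,dG=0$, then $\cQ_+(u)\ge0$, with equality only if $u=a\cdot y$ on $\{z>0\}$ for some $a\in\bR^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u_k$ is the Hermite component of degree $k$ of $u\in H^1(G)$, then $\|Du\|_G^2=\sum_kk\|u_k\|_G^2$. For $(a)$, apply this to the odd extension of $u$.

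For $(b)$, extend $u$ evenly and write $u=c+a\cdot y+\tilde u$, where $\tilde u$ has only components of degree at least two. Then $2\cQ_+(u)\ge\|\tilde u\|_G^2-c^2$. The function $|z|$ has mean $\sqrt{2/\pi}$ and variance $1-2/\pi$. Hence $\int|z|u\,dG=0$ and the Cauchy--Schwarz inequality give $c^2\le(\pi/2-1)\|\tilde u\|_G^2$. Thus $2\cQ_+(u)\ge(2-\pi/2)\|\tilde u\|_G^2$, and $\cQ_+(u)=0$ forces $\tilde u=0$ and $c=0$.
\end{proof}

\section{Interior and boundary estimates}\label{sec5}

Let $\lambda\ge0$, and let $\cL_0$ be an operator without lower order terms whose coefficients depend only on $t$ and satisfy \eqref{LH}. By the Fourier transform, $\cL_0$ satisfies G{\aa}rding's inequality, with no lower order term, on every open set. We call $u$ a \emph{local solution} in $Q$ if $D^\alpha u\in L_2(Q)$ for $|\alpha|\le m$, $\chi u\in\mathring\cH^m_2$ for all $\chi\in C_0^\infty(Q)$, and
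\[
u_t+(-1)^m\cL_0u+\lambda u=0\quad\text{in }Q\cap(\bR\times\Omega).
\]
Testing with $\chi^{2m}u$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
(|U|^2)_{Q_r}\le N\sum_{k<m}r^{2k-2m}(|D^ku|^2)_{Q_{2r}}.
\end{equation}
If $Q\subset\bR\times\Omega$, or if $\Omega$ is a half space and $Q$ is centered on its boundary, then local solutions in $Q$ satisfy
\begin{equation}\label{flat}
\|U\|_{L_\infty(\frac14Q)}\le N(|U|^2)_Q^{1/2}.
\end{equation}
In both inequalities $N=N(d,m,n,\delta)$. For smooth solutions, \eqref{flat} follows from \cite[Lemma 5.1]{CK}. For a local solution, mollify the coefficients and the right-hand side of the system satisfied by $\chi u$, solve the resulting Cauchy--Dirichlet problem, and pass to the limit by the energy estimate.

The point of the next lemma is that $N_1$ does not depend on $\tau$.

\begin{lemma}\label{onestep}
There is $N_1=N_1(d,m,n,\delta)\ge1$ such that, for each $\tau\in(0,1/8]$, there is $a=a(d,m,n,\delta,\tau)>0$ with the following property. If $\Omega$ is open, $x\in\partial\Omega$, $\theta(x,r)<a$, and $u$ is a local solution in $Q=Q_r(t,x)$, then
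\[
(|U|^2)_{\tau Q}\le N_1(|U|^2)_Q .
\]
\end{lemma}

\begin{proof}
By scaling, take $Q=Q_1(0)$. Let $u_j$ be local solutions with $(|U_j|^2)_Q=1$, corresponding to operators $\cL_{0,j}$, numbers $\lambda_j$, and sets $\Omega_j$ with $\theta_{\Omega_j}(0,1)\to0$. It suffices to find a subsequence along which
\begin{equation}\label{sub}
\limsup_j(|U_j|^2)_{\tau Q}\le N(d,m,n,\delta).
\end{equation}
After rotations, which change $\delta$ by a controlled factor, we may take $\nu=e_d$. By Poincar\'e's inequality, $D^ku_j$ is bounded in $L_2(Q)$ for $k\le m$.

If $\lambda_j\to\infty$, then $D^ku_j\to0$ for $k<m$, and \eqref{sub} follows from \eqref{cacc}. Otherwise we may assume that $\lambda_j$ converges, that the coefficients converge weakly-$*$, and that $D^ku_j\rightharpoonup D^ku$. For $k<m$ the convergence is strong in $L_2(\frac14Q)$. Indeed, for small $h>0$ the Aubin--Lions lemma applies on $\{z>h\}$, while on $\{z<h\}$ the norms are at most $Nh$ for large $j$.

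We pass to the limit in the system by putting all derivatives on the test function and using strong interior convergence. Since $u=0$ for $z<0$, it is a local solution for the half space. By \eqref{flat}, $|D^ku|\le N|z|^{m-k}$ in $\frac14Q$. Now \eqref{cacc} gives \eqref{sub}.
\end{proof}

\begin{lemma}\label{RH}
Let $s\in(2,\infty)$. There is $\gamma(s)=\gamma(d,m,n,\delta,s)\in(0,\gamma_*)$ such that, if $\Omega$ is bounded and $\Theta(\Omega)<\gamma(s)$, then for every cylinder $Q$ and every local solution in $2Q$,
\begin{equation}\label{rh}
(|U|^s)_Q^{1/s}\le N(|U|)_{2Q},\qquad N=N(d,m,n,\delta,s,\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps=\beta_*/(2s)$. Choose $\tau\le1/8$ with $N_1\le\tau^{-\eps}$, and take $a$ from Lemma \ref{onestep}. Choose $\gamma(s)$ so small that the number in Lemma \ref{count} is at most $\eps k/(d+2m)+N$. In passing from radius $\tau^jR$ to $\tau^{j+1}R$, the average of $|U|^2$ grows by at most $\tau^{-\eps}$ if $\theta<a$, and by at most $\tau^{-d-2m}$ in any case. Hence, for cylinders centered on $\bR\times\partial\Omega$,
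\begin{equation}\label{morrey}
(|U|^2)_{Q_r}\le N(R/r)^{2\eps}(|U|^2)_{Q_R},\qquad0<r\le R\le1.
\end{equation}

Let $Q$ have radius $R\le1$, and let $X=(t,x)\in Q$ with $x\in\Omega$. Apply \eqref{flat} on the cylinder of radius $\min(\rho(x),R/8)$ about $X$. If $\rho(x)<R/8$, also apply \eqref{morrey} with radii $2\rho(x)$ and $R/2$ at a nearest boundary point. We get
\[
|U(X)|\le N(1+R/\rho(x))^\eps(|U|^2)_{2Q}^{1/2}.
\]
Since $\eps s<\beta_*$, \eqref{poro1} yields
\begin{equation}\label{rh2}
(|U|^s)_Q^{1/s}\le N(|U|^2)_{2Q}^{1/2}.
\end{equation}

For $R>1$, a covering gives $\|U\|_{L_s(Q)}\le N\|U\|_{L_2(\frac32Q)}$. This proves \eqref{rh2} for $R\le1+\diam\Omega$. For larger $R$ we may assume that the base of $2Q$ contains $\overline\Omega$. The energy and Poincar\'e inequalities then give exponential decay in time,
\[
\|U\|_{L_2(\frac32Q)}\le Ne^{-R^{2m}/N}\|U\|_{L_2(2Q)},
\]
and \eqref{rh2} follows again. Finally, \eqref{rh2} holds on all subcylinders, so the usual interpolation and absorption argument (cf.\ \cite{IN}) lowers the exponent on the right to $1$.
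\end{proof}

\section{Level set argument}\label{sec6}

The following lemma is a version of \cite[Theorem 3.1]{AM}.

\begin{lemma}\label{level}
Let $w$ be a weight with $w(E)\le K_1(|E|/|Q|)^{\mu_1}w(Q)$ for $E\subset Q$, where $\mu_1\in(0,1]$. Let $1<p<\mu_1s$, and let $\Phi,\Psi\ge0$ satisfy $\Phi\in L_1(\bR^{d+1})$ and $\min(\cM\Phi,1)\in L_{p,w}$. Suppose that on each cylinder $Q$ we have $\Phi\le\Phi_1+\Phi_2$ with $\Phi_1,\Phi_2\ge0$ and
\[
(\Phi_1)_Q\le\inf_Q\Psi,\qquad(\Phi_2^s)_Q^{1/s}\le K_2\Big(\inf_Q\cM\Phi+\inf_Q\Psi\Big).
\]
Then $\|\Phi\|_{L_{p,w}}\le N\|\Psi\|_{L_{p,w}}$, where $N=N(d,m,p,s,\mu_1,K_1,K_2)$.
\end{lemma}

\begin{proof}
Cover $E_h=\{\cM\Phi>h\}$ by Whitney cylinders $Q^i\subset E_h$ of bounded overlap such that a fixed dilate $cQ^i$, $c\ge3$, meets the complement of $E_h$. For large $L$,
\[
E_{Lh}\cap Q^i\subset\{\cM(\Phi I_{cQ^i})>Lh\}.
\]
If $\Psi\le L^{-s}h$ at some point of $Q^i$, then the decomposition on $cQ^i$ and the weak type bounds for $\cM$ give $|E_{Lh}\cap Q^i|\le NL^{-s}|Q^i|$. Therefore
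\[
w(E_{Lh})\le NL^{-s\mu_1}w(E_h)+w(\{\Psi>L^{-s}h\}).
\]
Multiply by $h^{p-1}$ and integrate over $(0,h_0)$. The integral of the first term on the right is finite by assumption, and is absorbed if $NL^{p-s\mu_1}\le1/2$. Now let $h_0\to\infty$.
\end{proof}

\begin{lemma}\label{simple}
Let $s\in(2,\infty)$, $\Theta(\Omega)<\gamma(s)$, $s/(s-1)<r<s$, and $\lambda>0$. For $F\in L_r$, the system \eqref{sys} with $\cL=\cL_0$ has a unique solution $u\in\mathring\cH^m_r$, and
\[
\|U\|_{L_r}\le N(d,m,n,\delta,r,s,\Omega)\|F\|_{L_r}.
\]
If $F=0$ in $2Q$, then \eqref{rh} holds.
\end{lemma}

\begin{proof}
For $r=2$, solvability follows from G{\aa}rding's inequality. Write $U=\cT F$. Let $r>2$ and $F\in L_2\cap L_r$. By Lemma \ref{RH}, we can apply Lemma \ref{level} with $w\equiv1$, exponents $r/2$ and $s/2$, and
\begin{gather*}
\Phi=|U|^2,\qquad\Psi=N\cM(|F|^2),\\
\Phi_1=2|\cT(FI_{2Q})|^2,\qquad\Phi_2=2|\cT(F-FI_{2Q})|^2.
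\end{gather*}
This proves the estimate for $r>2$. After reversing time, the adjoint system has the same form, so duality gives the estimate for $r<2$. Existence and \eqref{rh} follow by approximating $F$ by its truncations. The solution belongs to $\mathring\cH^m_r$ by Lemma \ref{dense}. Uniqueness follows from existence for the adjoint system.
\end{proof}

\begin{lemma}\label{weighted}
Let $p\in(1,\infty)$ and $K_0\ge1$. There are constants $\gamma$, $\gamma_0$, $N$, $\lambda_0$, with the dependence stated in Theorem \ref{thm2} for $q=p$, such that the following holds. If $\Theta(\Omega)<\gamma$, Assumption \ref{ass} $(\gamma_0)$ holds, $\lambda\ge\lambda_0$, and $u\in C_0^\infty(\bR\times\Omega)$ satisfies \eqref{sys}, then
\[
\|U\|_{L_{p,w}}\le N\|F\|_{L_{p,w}}
\]
for every $w\in A_p(\bR^{d+1})$ with $[w]_{A_p}\le K_0$.
\end{lemma}

\begin{proof}
By the standard properties of $A_p$ weights (see \cite[Section 4]{CK}), $w$ satisfies the hypothesis of Lemma \ref{level}, and $w\in A_{p/r_1}$ for some $r_1\in(1,p)$. All constants here depend only on $d,m,p,K_0$. Fix $r\in(1,r_1)$ and $s>\max(p/\mu_1,r/(r-1),2)$, and put $\gamma=\gamma(s)$. We may assume $F\in L_{p,w}$.

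Suppose first that $\cL$ has no lower order terms, and that $u$ and $F$ vanish outside a time interval of length $\gamma_0R_0^{2m}$. Then $F\in L_r$. We apply Lemma \ref{level} with exponents $p/r$ and $s/r$ to
\[
\Phi=|U|^r,\qquad\Psi=N\cM(|F|^r)+N\gamma_0^{1-r/r_1}\big(\cM(|U|^{r_1})\big)^{r/r_1}.
\]
If $Q$ misses $\bR\times\Omega$ or has radius larger than $R_0/2$, take $\Phi_1=\Phi$ and $\Phi_2=0$. The required bound follows from H\"older's inequality on the support of $u$.

Otherwise let $\cL_0$ have the coefficients $A^{\alpha\beta}_{2Q}(t)$. By the uniqueness in Lemma \ref{simple}, $U=\cT\tilde F$ with $|\tilde F|\le|F|+N|A-A_{2Q}||U|$. Take
\[
\Phi_1=2^r|\cT(\tilde FI_{2Q})|^r,\qquad\Phi_2=2^r|\cT(\tilde F-\tilde FI_{2Q})|^r.
\]
The required bounds follow from Lemma \ref{simple} and H\"older's inequality. Lemma \ref{level} and the weighted maximal inequality now give
\[
\|U\|_{L_{p,w}}\le N\|F\|_{L_{p,w}}+N\gamma_0^{1/r-1/r_1}\|U\|_{L_{p,w}},
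\]
and we fix $\gamma_0$ so that the last term is absorbed.

In general, move the lower order terms to the right-hand side and use a partition of unity in $t$. For $\lambda\ge1$, this adds at most $N(K,R_0,\gamma_0)\lambda^{-1/(2m)}\|U\|_{L_{p,w}}$ to the right-hand side of the estimate. This term is absorbed for large $\lambda$.
\end{proof}

\section{Blow-up argument}\label{sec7}

Throughout this section $\Omega$ is a bounded uniform domain satisfying Theorem \ref{thm1} (iv). Every linear image $T\Omega$ has the same properties, so each lemma below applies to it as well.

Since $\|\Div u\|_{L_2}\le\|Du\|_{L_2}$ on $\mathring W^1_2$, solutions of \eqref{lame} in that space are unique. By the closed graph theorem they satisfy
\begin{equation}\label{lp}
\|Du\|_{L_p}\le N(\Omega,\kappa,p)\|f\|_{L_p},\qquad2<p<\infty.
\end{equation}
This holds with the same constant in all translates and dilates of $\Omega$.

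We say that open sets $\cD_j$ converge to $\cD$ if $\rho_{\cD_j}\to\rho_\cD$ locally uniformly. Let $\cZ$ be the closure of
\[
\{(\Omega-x)/r:x\in\partial\Omega,\ 0<r\le1\}.
\]
It is a compact metrizable space. The property \eqref{cork}, for $r\le\diam\Omega$, passes to all $\cD\in\cZ$. Consequently $0\in\partial\cD$, and if $\cD_j\to\cD$ in $\cZ$, then
\begin{equation}\label{conv}
\text{each compact subset of $\cD$ (resp.\ $\cD^e$) lies in $\cD_j$ (resp.\ $\cD_j^e$) for large $j$.}
\end{equation}
The blow-up limits, that is, the limits with $r\to0$, form the compact set
\[
\cX=\cX(\Omega)=\bigcap_{s\ge0}e^s\cZ .
\]
Each $\cD\in\cX$ is connected, because the curves in the definition of a uniform domain pass to the limit. Moreover, $\cD-x\in\cX$ for $x\in\partial\cD$, and $\cX(T\Omega)=T\cX(\Omega)$. The maps $\cD\mapsto e^s\cD$ form a continuous flow on $\cX$. An \emph{invariant measure} is a Borel probability measure $\bP$ on $\cX$ preserved by this flow, and $\bE$ denotes integration in $\cD$ with respect to $\bP$. Every nonempty compact invariant subset of $\cX$ carries an ergodic invariant measure.

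We put
\[
T_\eps(y,z)=(y,\eps z),\qquad\varphi_\cD(y)=\sup\{z:(y,z)\notin\cD\},\qquad c_0=2g_1(0).
\]
The first lemma uses \eqref{lp} only for $\kappa=0$.

\begin{lemma}\label{lower}
Let $\bP$ be an invariant measure.
\begin{enumerate}[$(a)$]
\item If, for some $M\ge0$, almost every $\cD$ contains $\{z>M|y|\}$, then
\[
\bE\int\varphi_\cD\,dG'\ge0.
\]
\item If almost every $\cD$ contains a fixed open half space $H$ with $0\in\partial H$, then $\bP(\{H\})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cD\in\cX$. Let $h\ge0$ be continuous in $\bR^d$, harmonic where it is positive, and zero outside $\cD$. We claim that, for $p>d$ and $|x|\le R$,
\begin{equation}\label{holder}
h(x)\le N(\Omega,p)(|x|/R)^{1-d/p}\sup_{B_{2R}}h .
\end{equation}
By scaling, assume that $R=1$ and that the supremum is $1$. Let $v=(h-\eta)_+$ with $\eta>0$, and let $0\le\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$. The Lipschitz function $\chi v$ has compact support in $\cD$, hence in some $\Omega'=(\Omega-x_0)/r$ with $x_0\in\partial\Omega$. Since $v$ is subharmonic,
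\[
-\Delta(\chi v)\le-2\Div(vD\chi)+v\Delta\chi=\Div f .
\]
Here we have represented $v\Delta\chi$ through its Newtonian potential, so that $\|f\|_{L_p(\bR^d)}\le N$. Let $u\in\mathring W^1_p(\Omega')$ solve $-\Delta u=\Div f$. Then $u(0)=0$. The weak maximum principle, \eqref{lp}, and Morrey's inequality give $\chi v\le u\le N|x|^{1-d/p}$. Letting $\eta\to0$ proves \eqref{holder}.

\emph{Step 2.} To prove $(a)$, fix $k>M$ and set
\[
\psi_\cD(y)=\sup\{z'-k|y-y'|:(y',z')\notin\cD\}.
\]
This function is $k$-Lipschitz in $y$ and lower semicontinuous in $\cD$. It satisfies
\[
\varphi_\cD\le\psi_\cD\le M|y|,\qquad\psi_\cD(0)=0,\qquad\psi_{\cD/r}(y)=\psi_\cD(ry)/r .
\]
As $k\to\infty$, it decreases to the upper semicontinuous function $\varphi_\cD$. By monotone convergence, it suffices to prove $\bE\int\psi_\cD\,dG'\ge0$.

Let $\eps\le1/k$. Let $h$ be a positive harmonic function in the Lipschitz domain $\{z>\eps\psi_\cD(y)\}\subset T_\eps\cD$ that vanishes on its boundary, extended by zero. Put $h_r(x)=h(rx)$. By the Harnack, Carleson, and boundary H\"older estimates \cite{JK82}, the functions $h_r/h_r(e_d)$ are locally equicontinuous and bounded by $N(1+|x|)^N$, with $N=N(d)$. By Liouville's theorem in a half space, they converge locally uniformly to $z_+$ as $\eps\to0$, uniformly in $r$. The positive measures $\Delta h_r/h_r(e_d)$ therefore converge weakly to the surface measure on $\{z=0\}$, and their masses on balls have a uniform polynomial bound.

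Set $\Lambda(r)=\int zh_r\,dG$. Then $\Lambda(r)=(\frac12+o(1))h(re_d)$, where $o(1)\to0$ as $\eps\to0$, uniformly in $r$. The identity $-\Div(xzg)=zg+\Delta(zg)$ gives
\[
r\Lambda'(r)=\Lambda(r)+\int zg\,d(\Delta h_r).
\]
On the support of $\Delta h_r$ we have $z=\eps\psi_{\cD/r}(y)$. Since these functions $\psi_{\cD/r}$ are $k$-Lipschitz and vanish at the origin, we obtain
\begin{equation}\label{first}
\frac{r\Lambda'(r)}{\Lambda(r)}=1+\eps\Big(c_0\int\psi_{\cD/r}\,dG'+o(1)\Big).
\end{equation}
On the other hand, \eqref{holder} for $T_\eps\Omega$ gives $\Lambda(R)\ge N^{-1}R^{1-d/p}\Lambda(1)$ for $R\ge1$ and every $p>d$. Thus $\liminf_{R\to\infty}\log\Lambda(R)/\log R\ge1$. Integrating \eqref{first} and then letting $\eps\to0$, we find
\[
\liminf_{R\to\infty}\frac1{\log R}\int_1^R\Big(\int\psi_{\cD/r}\,dG'\Big)\frac{dr}r\ge0 .
\]
The inner integral is bounded. Fatou's lemma and the invariance of $\bP$ prove $(a)$.

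\emph{Step 3.} For $(b)$, rotate so that $H=\{z>0\}$. Then $\varphi_\cD\le0$, and $(a)$ shows that $\varphi_\cD=0$ almost everywhere for almost every $\cD$. Such a set $\cD$ is disjoint from $\partial H$. Being connected, it equals $H$.
\end{proof}

\begin{lemma}\label{ext}
There is $c>0$ such that $B_r(x)\cap\cD^e$ contains a ball of radius $cr$ for all $\cD\in\cX$, $x\in\partial\cD$, and $r>0$. In particular, $\cD$ is the interior of $\overline\cD$.
\end{lemma}

\begin{proof}
Given $\cD\in\cX$, take $x_1\in\cD\cap B_{1/4}$ and a nearest point $x_0\in\partial\cD$. The limit points of $e^s(\cD-x_0)$ as $s\to\infty$ form a compact invariant set. Since $\cD$ has an interior tangent ball at $x_0$, they all contain a fixed half space $H$. By Lemma \ref{lower} $(b)$, $H$ is one of these limit points. By \eqref{conv}, $\cD^e\cap B_1\ne\emptyset$.

By \eqref{conv} and the compactness of $\cX$, every $\cD^e\cap B_1$ contains a ball of a fixed radius. Translations and dilations give the general statement.
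\end{proof}

For $\cD\in\cZ$, define the Gaussian eigenvalue
\[
\mu(\cD)=\inf\big\{\|Du\|_G^2:u\in H^1(G),\ \|u\|_G=1,\ u=0\text{ a.e.\ in }\cD^e\big\}.
\]
The infimum is attained by a nonnegative function. By \eqref{conv} and the compact embedding, $\mu$ is lower semicontinuous on $\cZ$. By \eqref{cork}, it is bounded by a constant $\mu_0$. The next lemma is the only place where we use $\kappa\ne0$.

\begin{lemma}\label{upper}
For every invariant measure and every invertible $T$, we have $\bE\,\mu(T\cD)\le1$.
\end{lemma}

\begin{proof}
It is enough to treat the identity matrix. Suppose that $\bE\,\mu>1+2\eta$ with $\eta>0$. For each integer $j\ge1$ there is $\cD\in\cX$ with $\int_0^j\mu(e^s\cD)\,ds>(1+2\eta)j$. By lower semicontinuity and Fatou's lemma, there is $\Omega_j=(\Omega-x_j)/R_j$, with $x_j\in\partial\Omega$ and $R_j\le1/j$, such that
\begin{equation}\label{excess}
\int_{e^{-j}}^1\mu(\Omega_j/r)\,\frac{dr}r\ge(1+2\eta)j .
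\end{equation}

\emph{Step 1: a holomorphic function.} For $q\in L_2(\Omega_j)$, let $v\in\mathring W^1_2(\Omega_j)$ solve $\Delta v=\nabla q$, and put $\cS q=\Div v$. This is the Cosserat operator; see \cite{CCDL}. It is self-adjoint, annihilates constants, and satisfies $\langle\cS q,q\rangle=\|Dv\|_{L_2}^2\le\|q\|_{L_2}^2$. By \eqref{div}, its spectrum on functions of mean zero lies in $[c,1]$ for some $c\in(0,1)$, which is independent of $j$ by scaling. Hence
\[
\cR(\zeta)=\zeta(\zeta-\cS)^{-1}
\]
extends holomorphically to $\bC\setminus[c,1]$, and $\cR(0)f$ is the mean of $f$ over $\Omega_j$.

Let $f=I_{\Omega_j\cap B_1}$. By \eqref{cork}, there is $\phi_j\in C_0^\infty(\Omega_j\cap B_{e^{-j}})$ with $\int\phi_j=1$, $|\phi_j|\le Ne^{dj}$, and $|D\phi_j|\le Ne^{(d+1)j}$. Define
\[
F_j(\zeta)=\int(\cR(\zeta)f-1)\phi_j\,dx .
\]
Since $|\Omega_j|\to\infty$, we have $F_j(0)\to-1$. On each compact subset of $\bC\setminus[c,1]$,
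\begin{equation}\label{F0}
|F_j|\le Ne^{dj/2}.
\end{equation}

Let $\zeta\notin[0,1]$ and $q=\cR(\zeta)f$, and let $v$ be as above. Then
\[
q=f+\zeta^{-1}\Div v,\qquad\Delta v-\zeta^{-1}\nabla\Div v=\nabla f .
\]
By \eqref{lp}, $\|Dv\|_{L_p}+\|q\|_{L_p}\le N(\zeta,p)$ for all $p>2$. Thus $|F_j(\zeta)|\le N(\zeta,p)e^{dj/p}$, and
\begin{equation}\label{F1}
\limsup_{j\to\infty}j^{-1}\log|F_j(\zeta)|\le0\quad\text{for }\zeta\notin[0,1].
\end{equation}

\emph{Step 2: decay for large $\zeta$.} Let $|\zeta|=Z$, with $Z>2$ to be chosen. For $0<r\le1$, put $v_r(x)=v(rx)$ and $E(r)=\|v_r\|_G^2$. Morrey's inequality and $v(0)=0$ give $E(1)\le N(\zeta)$. In $\Omega_j/r$ we have
\[
\Delta v_r=\nabla\big(\zeta^{-1}\Div v_r+r(f(rx)-1)\big),
\]
and $f(rx)-1$ vanishes there for $|x|<1/r$. Test this system with $\overline{v_r}g$. Since $\frac r2E'(r)=\Re\int\overline{v_r}\cdot(x\cdot D)v_r\,dG$, \eqref{hardy} and Young's inequality yield
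\[
\frac r2E'(r)\ge\|Dv_r\|_G^2-\frac{N(d)}Z\big(\|Dv_r\|_G^2+E(r)\big)-N(d)Z\,G(\{|x|\ge1/r\}).
\]
We have $\|Dv_r\|_G^2\ge\mu(\Omega_j/r)E(r)$. So we can fix $Z=Z(d,\eta,\mu_0)$ such that
\[
rE'(r)\ge2\big(\mu(\Omega_j/r)-\eta\big)E(r)-Nr^{2\mu_0+1}.
\]
Multiply by $\exp\big(2\int_r^1(\mu(\Omega_j/s)-\eta)\,ds/s\big)$, which is at most $r^{-2\mu_0}$, and integrate with respect to $dr/r$. By \eqref{excess},
\[
E(e^{-j})\le N(\zeta)e^{-2(1+\eta)j}.
\]
Since $f=1$ on the support of $\phi_j$,
\begin{equation}\label{F2}
|F_j(\zeta)|=Z^{-1}\Big|\int v\cdot D\phi_j\,dx\Big|\le Ne^jE(e^{-j})^{1/2}\le N(\zeta)e^{-\eta j}\quad\text{for }|\zeta|=Z.
\end{equation}

\emph{Step 3: the maximum principle.} Let $\omega$ be the harmonic measure, with pole $0$, of the plane domain
\[
\{|\zeta|<Z,\ |\zeta-1|>1-c/2\}.
\]
Its closure is disjoint from $[c,1]$, so $\log|F_j(0)|\le\int\log|F_j|\,d\omega$. Divide by $j$ and let $j\to\infty$. Fatou's lemma applies by \eqref{F0}. On the inner circle, \eqref{F1} holds except at the single point $c/2$. On the outer circle we have \eqref{F2}. We obtain $0\le-\eta\,\omega(\{|\zeta|=Z\})$, a contradiction.
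\end{proof}

We now let $T$ degenerate. The first consequence is that the exterior cannot occupy two opposite directions.

\begin{lemma}\label{opp}
Let $\bP$ be an ergodic invariant measure with support $\cY$, and let $\Gamma=\bigcup_{\cD\in\cY}\cD^e$. Then $\Gamma$ is a nonempty open cone, and $-\Gamma\subset\cD$ for every $\cD\in\cY$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{ext} and the invariance of $\cY$. Since $\cD$ is the interior of $\overline\cD$, it remains to show that $\Gamma\cap(-\Gamma)=\emptyset$. Suppose, after a rotation, that $\pm e_d\in\Gamma$. By \eqref{conv}, the sets $\{\cD:e_d\in\cD^e\}$ and $\{\cD:-e_d\in\cD^e\}$ are open, so both have positive measure. By the ergodic theorem, for almost every $\cD$ the open set $S=\{z:ze_d\in\cD^e\}$ accumulates at $0$ from both sides. We claim that for such $\cD$,
\begin{equation}\label{gt1}
\liminf_{\eps\to0}\mu(\eps^{-1}T_\eps\cD)>1 .
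\end{equation}

Otherwise a sequence of minimizers converges in $L_2(G)$ to some $u$ with $\|Du\|_G\le\|u\|_G=1$. Each compact subset of $\bR^{d-1}\times S$ lies in $\eps^{-1}T_\eps\cD^e$ for small $\eps$. Hence $u=0$ on $\bR^{d-1}\times S$, and in particular $u$ has zero trace on $\{z=0\}$. By Lemma \ref{gauss} $(a)$, $u$ is a multiple of $z$ on each half space. It vanishes on an open subset of each, so $u=0$, which is impossible.

This proves \eqref{gt1}. By Fatou's lemma, \eqref{gt1} contradicts Lemma \ref{upper}.
\end{proof}

The second consequence comes from expanding $\mu(T_\eps\cD)$ to second order. For $M\ge1$, let $\cX_M$ be the set of $\cD\in\cX$ such that $\{z>M|y|\}\subset\cD$ and
\begin{equation}\label{plates}
\text{for each $s>0$ there is $t\in[s,Ms]$ with }\overline{B_{t/M}(-te_d)}\subset\cD^e .
\end{equation}
Taking $s=M|y|$, we see that $|\varphi_\cD(y)|\le M^2|y|$. For $\cD\in\cX_M$, set
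\[
J_\eps(\cD)=\eps^{-2}\Big(\mu(T_\eps\cD)-1-c_0\eps\int\varphi_\cD\,dG'\Big).
\]

\begin{lemma}\label{second}
Let $\eps_j\to0$, $\cD_j\in\cX_M$, and $\limsup_jJ_{\eps_j}(\cD_j)\le0$. Then, along a subsequence, $J_{\eps_j}(\cD_j)\to0$ and $\varphi_{\cD_j}$ converges weakly in $L_2(G')$ to a linear function.
\end{lemma}

\begin{proof}
We omit the index $j$ and pass to subsequences as needed. Let $u\ge0$ be a minimizer for $\mu=\mu(T_\eps\cD)$, normalized by $\|u\|_G^2=1/2$.

\emph{Step 1: two identities.} On almost every vertical line, the precise representative of $u$ is locally absolutely continuous and all points are Lebesgue points \cite[Chapter 4]{EG}. The point $(y,\eps\varphi(y))$ lies on $\partial(T_\eps\cD)$, where the exterior has positive lower density by Lemma \ref{ext}. Hence
\begin{equation}\label{zero}
u(y,\eps\varphi(y))=0\quad\text{for almost every }y .
\end{equation}
Put
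\[
W=\{z>\eps\varphi(y)\},\qquad v=u-zI_W,\qquad P=Du-e_dI_W .
\]
By \eqref{zero}, $\int_W(D_zu-zu)\,dG=0$. Also, $\int_a^\infty(1-z^2)g_1\,dz=-ag_1(a)$. Expanding the squares, we get
\begin{equation}\label{id1}
\|P\|_G^2-\|v\|_G^2=\frac{\mu-1}2-\int\eps\varphi\,g_1(\eps\varphi)\,dG'=\frac{\eps^2}2J_\eps(\cD)+O(\eps^3).
\end{equation}
Since $\int_Wz^2\,dG=\frac12+O(\eps^3)$, the normalization of $u$ gives
\begin{equation}\label{id2}
2\int_Wzv\,dG=-\|v\|_G^2+O(\eps^3).
\end{equation}

\emph{Step 2: $\|v\|_G\to0$.} We have $\mu\le1+o(1)$. So $u$ converges in $L_2(G)$, and weakly in $H^1(G)$, to some $u_0\ge0$ with $\cQ_+(u_0)+\cQ_-(u_0)\le0$. By \eqref{zero}, $u_0$ has zero trace on $\{z=0\}$. By \eqref{plates} with $s=1/\eps$,
\begin{equation}\label{disc}
u=0\text{ near }\{|y|\le1/(M\eps),\ z=-t_\eps\}\quad\text{for some }t_\eps\in[1,M].
\end{equation}
We may assume $t_\eps\to t_0$. Then $u_0$ has zero trace on $\{z=-t_0\}$. Lemma \ref{gauss} $(a)$ and the normalization show that $u_0=z_+$. Hence $\|v\|_G\to0$.

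\emph{Step 3: compactness.} Let $\sigma=\|v\|_G+\eps$. By \eqref{id1}, $\|P\|_G\le N\sigma$. The functions
\[
\hat v=u-z_+,\qquad\tilde v=u-(z-\eps\varphi)_+=v+\eps\varphi I_W
\]
differ from $v$ by at most $M^2\eps|y|$. They satisfy $D_i\hat v=P_i$ for $i<d$ and $D_z\tilde v=P_d$. Thus \eqref{hardy} gives
\begin{equation}\label{tight1}
\big\||x|v\big\|_G\le N\sigma .
\end{equation}
Since $\tilde v$ vanishes at $z=\eps\varphi(y)$, integration along vertical lines gives
\begin{equation}\label{tight2}
\int_{|y|<R}\tilde v(y,z)^2\,dy\le N(R)h\sigma^2\quad\text{if }|z|\le h\text{ and }M^2\eps R\le h\le1 .
\end{equation}
On each compact subset of $\{z\ne0\}$ we have $P=Dv$ for small $\eps$, so Rellich's theorem applies there to $v/\sigma$. By \eqref{tight1} and \eqref{tight2}, no mass is lost at infinity or at $\{z=0\}$. Therefore $v/\sigma\to v_0$ strongly in $L_2(G)$, and $P/\sigma\rightharpoonup Dv_0$ on each open half space. We may also assume that $\eps/\sigma\to\vartheta\in[0,1]$ and that $\varphi\rightharpoonup\varphi_0$ in $L_2(G')$.

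\emph{Step 4: the limit.} By \eqref{tight2} and \eqref{disc}, the traces of $v_0$ satisfy
\[
v_0(\cdot,0+)=-\vartheta\varphi_0,\qquad v_0(\cdot,0-)=0,\qquad v_0(\cdot,-t_0)=0 .
\]
By \eqref{id2}, $\int_{z>0}zv_0\,dG=0$. By \eqref{id1},
\begin{equation}\label{lim}
\cQ_+(v_0)+\cQ_-(v_0)\le\liminf\frac{\eps^2}{2\sigma^2}J_\eps(\cD)\le0 .
\end{equation}
Lemma \ref{gauss} shows that both terms on the left vanish, that $v_0=0$ for $z<0$, and that $v_0=a\cdot y$ for $z>0$. Thus $\vartheta\varphi_0=-a\cdot y$.

If $\vartheta=0$, then $v_0=0$, contradicting $\|v_0\|_G=1-\vartheta$. So $\vartheta>0$ and $\varphi_0$ is linear. Finally, \eqref{lim} and the hypothesis give $J_\eps(\cD)\to0$.
\end{proof}

\begin{lemma}\label{rigid}
Every invariant measure is concentrated on half spaces.
\end{lemma}

\begin{proof}
By the ergodic decomposition, it suffices to consider an ergodic measure $\bP$. Its support $\cY$ contains a minimal nonempty compact invariant set $\cY_0$. Let $\bP_0$ be an ergodic measure on $\cY_0$, with expectation $\bE_0$. By minimality, its support is $\cY_0$.

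We first show that $\cY_0$ contains a half space. Rotate so that $-e_d\in\cD^e$ for some $\cD\in\cY_0$. By Lemma \ref{opp}, all members of $\cY_0$ contain a fixed cone $\{z>M|y|\}$. For small $c>0$, the open set
\[
\mathcal O=\{\cD:\overline{B_c(-e_d)}\subset\cD^e\}
\]
meets $\cY_0$. By minimality and compactness, after increasing $M$, each $\cD\in\cY_0$ satisfies $\cD/t\in\mathcal O$ for some $t\in[1,M]$. Take also $M\ge1/c$. Applying this to $\cD/s$ gives \eqref{plates}. Thus $\cY_0\subset\cX_M$.

By Lemmas \ref{lower} $(a)$ and \ref{upper}, $\bE_0J_\eps\le0$ for every $\eps$. By Lemma \ref{second}, $J_\eps\ge-1$ on $\cX_M$ for all small $\eps$. Fatou's lemma therefore gives $\cD\in\cY_0$ with $\liminf_{\eps\to0}J_\eps(\cD)\le0$. By Lemma \ref{second} with $\cD_j=\cD$, we have $\varphi_\cD=a\cdot y$ almost everywhere. Thus $\cD$ is disjoint from the hyperplane $\{z=a\cdot y\}$ and contains almost every point above it. Since $\cD$ is connected and is the interior of its closure, it equals the half space $H=\{z>a\cdot y\}$.

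Now $H\in\cY$. Lemma \ref{opp}, applied to $\bP$, shows that every member of $\cY$ contains $-H^e=H$. By Lemma \ref{lower} $(b)$, $\bP(\{H\})=1$.
\end{proof}

\section{Proofs of main theorems}\label{sec8}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the extrapolation theorem in the following form \cite[Theorem 2.5]{DK18}. There is $K_0'=K_0'(p,q,K_0)$ such that, if two functions on $\bR$ satisfy $\|\phi\|_{L_{p,\tilde w}}\le N_0\|\psi\|_{L_{p,\tilde w}}$ whenever $[\tilde w]_{A_p}\le K_0'$, then $\|\phi\|_{L_{q,w_2}}\le4N_0\|\psi\|_{L_{q,w_2}}$.

The weight $w_1(x)\tilde w(t)$ has $A_p$ constant at most $K_0K_0'$. So Lemma \ref{weighted} and extrapolation, with
\[
\phi(t)=\|U(t,\cdot)\|_{L_{p,w_1}},\qquad\psi(t)=\|F(t,\cdot)\|_{L_{p,w_1}},
\]
give \eqref{est} for $u\in C_0^\infty(\bR\times\Omega)$. By density it holds on $\mathring\cH^m_{p,q,w}$, and uniqueness follows.

We may assume that $\lambda_0\ge2$ and that $\Delta^m$ satisfies \eqref{LH}. By the method of continuity and \eqref{est}, it suffices to prove existence for $\cL=\Delta^m$ and $f_\alpha\in C_0^\infty(\bR\times\Omega)$. The reverse H\"older and doubling properties of $w_1$ and $w_2$ provide $r=r(d,p,q,K_0)>2$ such that
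\begin{equation}\label{emb}
\|f\|_{L_{p,q,w}}\le N(w,\Omega)\|f\cosh t\|_{L_r}\quad\text{for all }f .
\end{equation}
Decrease $\gamma$ so that $\gamma\le\gamma(2r)$. Let $u,u_\pm\in\mathring\cH^m_r$ be the solutions given by Lemma \ref{simple} for $(\lambda,f_\alpha)$ and $(\lambda\mp1,e^{\pm t}f_\alpha)$, respectively. For large negative $t$, their $L_2(\Omega)$-norms are nonincreasing and $r$-integrable in $t$, hence zero. Uniqueness for the Cauchy problem gives $u_\pm=e^{\pm t}u$. Thus $u\cosh t\in\mathring\cH^m_r$, and \eqref{emb} shows that $u\in\mathring\cH^m_{p,q,w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
That (i) implies (ii) follows from Theorem \ref{thm2}.

Assume (ii). Let $\cL$ and $p$ be as in (iii), and let $\lambda$ be large. Take $f_\alpha\in L_p(\Omega)$, $|\alpha|\le1$, and $\chi\in C_0^\infty((0,1))$ with $\int e^{-t}\chi\,dt=1$. Let $u\in\mathring\cH^1_p$ solve \eqref{sys} with data $\chi(t)f_\alpha(x)$. As in the preceding proof, $u=0$ for $t<0$. Hence $v=\int e^{-t}u\,dt$ belongs to $\mathring W^1_p(\Omega)$ and satisfies
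\[
(\lambda+1-\cL)v=\sum_{|\alpha|\le1}D^\alpha f_\alpha .
\]
So $\lambda+1-\cL:\mathring W^1_p\to W^{-1}_p$ is onto. This operator and $-\cL$ are injective by G{\aa}rding's inequality, and they differ by a compact operator. The Fredholm alternative gives (iii).

Assume (iii). The quadratic form of the symbol of \eqref{lame} is $|\xi|^2|\eta|^2+\kappa|\xi\cdot\eta|^2$. For unit vectors it lies on the segment joining $1$ and $1+\kappa$. After multiplication by $e^{-i\arg(1+\kappa)/2}$, the operator therefore satisfies \eqref{LH}. This condition is preserved, with another $\delta$, by linear changes of the independent variable. Thus (iv) holds.

Assume (iv). Choose $x_j$, $R_j$, and $\ell_j\to\infty$ along which the averages in \eqref{Theta} tend to $\Theta(\Omega)$. Let $\bP_j$ be the distribution of $e^s(\Omega-x_j)/R_j$ in $\cZ$, where $s$ is uniformly distributed on $[0,\ell_j]$. A subsequence converges weakly to a probability measure $\bP$ that is preserved by $\cD\mapsto e^s\cD$ for $s\ge0$. It is therefore carried by $\cX$, and by Lemma \ref{rigid} it is concentrated on half spaces.

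For $a>0$, let $\cZ_a$ be the closure of $\{\cD\in\cZ:\theta_\cD(0,1)\ge a\}$. By \eqref{conv}, $\cZ_a$ contains no half space. Since $\theta\le1$, we obtain along the subsequence
\[
\Theta(\Omega)\le a+\limsup_j\bP_j(\cZ_a)\le a+\bP(\cZ_a)=a .
\]
As $a$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A bounded convex domain is uniform. If it is of class $C^1$, then $\theta(x,r)\to0$ uniformly as $r\to0$, so $\Theta(\Omega)=0$. Otherwise it has two distinct supporting hyperplanes at some $x\in\partial\Omega$. Then $\inf_{r>0}\theta(x,r)>0$, so $\Theta(\Omega)>0$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{dense}
Let $\Omega$ be a bounded open set satisfying \eqref{poro2}, and let $r\in(1,\infty)$. If $u\in\cH^m_r$ and its extension by zero has spatial derivatives up to order $m$ in $L_r(\bR^{d+1})$, then $u\in\mathring\cH^m_r$.
\end{lemma}

\begin{proof}
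Let $S_h=\bR\times\{x\in\Omega:\rho(x)<h\}$. By \eqref{poro2} and Poincar\'e's inequality on balls of radius $2h$ centered on $\partial\Omega$,
\begin{equation}\label{strip}
\|D^ku\|_{L_r(S_h)}\le Nh^{m-k}\|D^mu\|_{L_r(S_{2h})},\qquad k\le m .
\end{equation}
Take $\chi_h\in C_0^\infty(\Omega)$ with $\chi_h=1$ on $\{\rho\ge h\}$ and $|D^k\chi_h|\le Nh^{-k}$. By \eqref{strip}, $D^k(\chi_hu)\to D^ku$ in $L_r$ as $h\to0$.

Write $u_t=\sum D^\alpha g_\alpha$ with $g_\alpha\in L_r$. Applying \eqref{strip} to test functions, with the conjugate exponent, and using duality, we get
\[
\|(1-\chi_h)u_t\|_{\bH^{-m}_r}\le N\sum_{|\alpha|\le m}\|g_\alpha\|_{L_r(S_h)}\to0 .
\]
Thus $\chi_hu\to u$ in $\cH^m_r$. A cutoff in $t$ and mollification finish the proof.
\end{proof}

\begin{example}\label{ex}
Let $0\ne\phi\in C_0^\infty(\{1<|y|<2\})$, with no restriction on its size. Put
\[
r_k=4^{-k^2},\qquad\psi(y)=\sum_{k\ge1}r_k\phi(y/r_k).
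\]
Let $\Omega$ be a bounded Lipschitz domain that coincides with $\{z>\psi(y)\}$ near the origin and is smooth elsewhere. Since $\Omega/r_k\to\{z>\phi(y)\}$, we have $\liminf_k\theta(0,3r_k)>0$. So $\Omega$ is not Reifenberg flat with arbitrarily small constants.

On the other hand, $|D^2\psi(y)|\le N/|y|$. For $x\in\partial\Omega$ and $r\le1$, we therefore have
\[
\theta(x,r)\le\frac{Nr}{|x|}\quad\text{if }r\le|x|,\qquad\theta(x,r)\le Nr+N\sum_{r_k\le2r}\frac{r_k}r\quad\text{if }r\ge|x| .
\]
An interval of logarithmic length $\ell$ contains at most $N(1+\sqrt\ell)$ of the numbers $r_k$. So the integral in \eqref{Theta} is at most $N(1+\sqrt\ell)$, and $\Theta(\Omega)=0$. All the statements of Theorem \ref{thm1} hold in this domain.
\end{example}

\end{document}
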